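\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Prof}{\mathcal{P}}
\newcommand{\lev}{\mathrm{lev}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{Ramsey numbers of sparse hypergraphs of large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooley, Fountoulakis, K\"uhn and Osthus proved that $k$-uniform hypergraphs of
bounded maximum degree have linear Ramsey numbers. Equivalently,
$R(\Hy)\le C(D,k)|\Hy|$ whenever each hyperedge of~$\Hy$ meets at most~$D$ others.
The best known bound on $C(D,k)$ is a tower of height~$k$. We show that a tower
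of height $k^{o(1)}$ suffices, for every fixed~$D$ and every fixed number of colours.
The main tool is a partition lemma, based on Deuber's theorem and on Beck--Fiala
rounding, which reduces the problem to one of much smaller uniformity.
\end{abstract}
\maketitle

\noindent
{\footnotesize keywords: hypergraphs; Ramsey numbers; partition regularity; embedding problems}

\section{Introduction}\label{sec:intro}

Let $\Hy$ be a $k$-uniform hypergraph on $|\Hy|$ vertices. We write $R_q(\Hy)$ for the
least~$N$ such that each $q$-colouring of the hyperedges of the complete $k$-uniform
hypergraph $K_N^{(k)}$ contains a monochromatic copy of~$\Hy$, and we put
$R(\Hy):=R_2(\Hy)$. Throughout, $k,q\ge 2$. Let $t_1(x):=x$ and
$t_{j+1}(x):=2^{t_j(x)}$, and let $T(h):=t_{\lceil h\rceil}(2)$ be the tower of~2's of
height~$\lceil h\rceil$.

Cooley, Fountoulakis, K\"uhn and Osthus~\cite{CFKO} proved that $R(\Hy)$ is linear
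in~$|\Hy|$ if the uniformity~$k$ and the maximum degree~$\Delta$ of~$\Hy$ are bounded;
see also Ishigami~\cite{Ish}. This was known before for graphs~\cite{CRST} and for
$k=3$~\cite{CFKO3,NORS}. Let~$D$ be the largest number of other hyperedges that a hyperedge
of~$\Hy$ meets. Then $\Delta-1\le D\le k(\Delta-1)$. So an equivalent form of their
theorem is that
\begin{equation}\label{eq:CFKO}
R(\Hy)\le C(D,k)\,|\Hy|
\end{equation}
for some constant $C(D,k)$.

Later work has concentrated on how the constant depends on the degree when~$k$ is fixed.
Conlon, Fox and Sudakov~\cite{CFS} showed that
$R_q(\Hy)\le t_k(c_{k,q}\Delta)|\Hy|$ for $k\ge 4$, and Dragani\'c and Sudakov~\cite{DS}
recently obtained the same bound for $k=3$. Brada\v{c}, Hunter and Sudakov~\cite{BHS}
proved that for $q\ge4$ and large~$\Delta$ this is best possible up to the value
of~$c_{k,q}$. Lower bounds for two colours were given by Fan and Lin~\cite{FL}, and
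Fox, Sankar, Simkin, Tidor and Zhou~\cite{FSSTZ} extended the linear bound to hypergraphs
of bounded skeletal degeneracy.

Here we consider the dependence on~$k$. However small~$D$ is, the arguments
in~\cite{CFKO,CFS,DS} use the Ramsey number of a complete $k$-uniform hypergraph on more
than~$k$ vertices. Already $R(K_{k+1}^{(k)})$ is at least a tower whose height is linear
in~$k$~\cite{PRW,BDHLW}, so these arguments cannot give a tower of sublinear height
in~(\ref{eq:CFKO}). Our main result reduces the height from~$k$ to~$k^{o(1)}$.

\begin{theorem}\label{thm:main}
For all $D,q\in\Nat$ and $0<\eps<1$ there is a constant $c=c(D,q,\eps)$ such that the
following holds for every~$k$. If $\Hy$ is a $k$-uniform hypergraph in which each
hyperedge meets at most~$D$ other hyperedges, then
$$R_q(\Hy)\le T(ck^{\eps})\,|\Hy|.$$
\end{theorem}

The hypergraph $K_{k+1}^{(k)}$ has $D=k$, so $c$ cannot be chosen independently of~$D$.

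We will deduce Theorem~\ref{thm:main} from a bound which applies to every hypergraph of
bounded maximum degree. Two vertices are \emph{twins} if they lie in exactly the same
hyperedges. The equivalence classes of this relation are the \emph{twin classes}
of~$\Hy$. Each hyperedge is a union of twin classes.

\begin{theorem}\label{thm:twins}
For all $\Delta,w,q\in\Nat$ and $0<\eps<1$ there is a constant $c=c(\Delta,w,q,\eps)$ such
that the following holds whenever $1\le\sigma\le k$. Let $\Hy$ be a $k$-uniform hypergraph
of maximum degree at most~$\Delta$ in which each hyperedge contains at most~$w$ twin
classes of size less than~$\sigma$. Then
$$R_q(\Hy)\le T\big(ck/\sigma^{1-\eps}\big)\,|\Hy|.$$
\end{theorem}

For $\sigma=1$ the condition on the twin classes is empty and we recover the theorem
of~\cite{CFKO}. The height is $o(k)$ as soon as $\sigma\to\infty$, and the case $\sigma=k$
gives Theorem~\ref{thm:main}.

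The strongest statement one could hope for is that $R(\Hy)\le C(\Delta)|\Hy|$ with a
constant that does not depend on~$k$ at all. We have been unable to prove or disprove
this, even with~$D$ in place of~$\Delta$. Our results do not improve the known bounds
when~$k$ is fixed. Nor do they improve them for hypergraphs of bounded maximum degree
without twins, for which~$D$ necessarily grows with~$k$.

In Section~\ref{sec:overview} we outline the argument and state its two parts, a partition
lemma and an embedding lemma. Section~\ref{sec:tools} collects the known results that we
use. The two lemmas are proved in Sections~\ref{sec:partition} and~\ref{sec:embed}, and in
Section~\ref{sec:proof} we combine them to obtain both theorems.

\section{Overview of the proof and statement of the main lemmas}\label{sec:overview}

\subsection{Overview of the proof}
Suppose first that the size of every twin class is divisible by~$d$. Then we can cut the
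twin classes into blocks of size~$d$, do the same with the vertex set of~$K_N^{(k)}$, and
regard blocks as vertices. This standard observation lowers the uniformity to~$k/d$.

In general the sizes have no common divisor, so we use blocks of sizes
$1,b,b^2,\dots,b^r$. The \emph{profile} of a hyperedge records how many blocks of each size
it contains. If no hyperedge contains more than~$u$ blocks, then Ramsey's theorem for
$u$-uniform hypergraphs yields many systems of blocks in~$K_N^{(k)}$ in which the colour of
a union of blocks depends only on its profile. We would be done if all the hyperedges
of~$\Hy$ had the same profile.

This is too much to ask for. Let $k=2^j$. For $0\le i\le j$ take disjoint sets
$A_i,A_i',K_i$ with $|A_i|=|A_i'|=2^i$ and $|K_i|=k-2^i$. Let the hyperedges be all the
sets $K_i\cup A_i$, $K_i\cup A_i'$ and (for $i\ge1$) $K_i\cup A_{i-1}\cup A_{i-1}'$. Each
of them meets at most four others. If a set~$S$ meets all the hyperedges in equally many
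vertices, then $|S\cap A_i|=|S\cap A_i'|=2^i|S\cap A_0|$ for all~$i$, so this number
is~$0$ or~$k$. Taking~$S$ to be the union of the blocks of size~$1$, we see that the
profiles all agree only if every block is a single vertex.

So instead we choose the blocks of~$\Hy$ after we have seen the colouring of the profiles,
and we only ask that all the hyperedges have profiles of the same \emph{colour}. For any
given moduli, rounding produces profiles which differ from each other by bounded multiples
of these moduli. Van der Waerden's theorem does not suffice to absorb these differences,
since the residues of a monochromatic progression may not be attainable in~$\Hy$.
We therefore make a second adjustment on a sparse family of twin classes. It moves all the
profiles into a product of the sets that appear in Deuber's theorem, and such a product can
be chosen to be monochromatic. This is where we need the number of colours to be bounded.

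\subsection{Notation and statement of the lemmas}
We write $[n]:=\{1,\dots,n\}$, and $e(\Hy)$ denotes the number of hyperedges of~$\Hy$.
Let $b\ge2$ and $r\ge 0$ be integers. A \emph{$(b,r)$-partition} of~$\Hy$ is a partition
of its vertex set into \emph{blocks} such that each block lies inside a twin class and has
size~$b^i$ for some $0\le i\le r$. We call~$i$ the \emph{level} of the block. Every
hyperedge is a union of blocks. Its \emph{profile} is the vector $(p_0,\dots,p_r)$,
where~$p_i$ is the number of blocks of level~$i$ that it contains.

Let $\Prof(k,b,r,u)$ be the set of all vectors $(p_0,\dots,p_r)$ of non-negative integers
with
$$\sum_{i=0}^r p_ib^i=k\qquad\text{and}\qquad\sum_{i=0}^r p_i\le u.$$
We say that a $k$-uniform hypergraph $\Hy$ is \emph{$(b,r,u,q)$-flexible} if for every map
$\varphi:\Prof(k,b,r,u)\to[q]$ there is a $(b,r)$-partition of~$\Hy$ such that the profiles
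of the hyperedges all lie in $\Prof(k,b,r,u)$ and all have the same image under~$\varphi$.

\begin{lemma}[Partition lemma]\label{lem:partition}
For all $\Delta,w,q,r\in\Nat$ there is an integer $L\ge3$ with the following property.
Let $b\ge L$ and $k\ge 2wb^{r+1}$ be integers and put $u:=\lceil Lk/b^r\rceil$. Let $\Hy$
be a $k$-uniform hypergraph of maximum degree at most~$\Delta$ in which each hyperedge
contains at most~$w$ twin classes of size less than~$b^{r+1}$. Then $\Hy$ is
$(b,r,u,q)$-flexible.
\end{lemma}

\begin{lemma}[Embedding lemma]\label{lem:embed}
For all $\Delta,q\in\Nat$ and every integer $r\ge0$ there is a constant~$c$ with the
following property. Let $b\ge2$, $u\ge3$ and $k\ge b^r$ be integers. Then every
$(b,r,u,q)$-flexible $k$-uniform hypergraph $\Hy$ of maximum degree at most~$\Delta$
satisfies $R_q(\Hy)\le T(cu)|\Hy|$.
\end{lemma}

\section{Further notation and tools}\label{sec:tools}

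\subsection{Deuber's theorem and rounding}
Given $h\in\Nat$ and $x=(x_1,\dots,x_m)\in\Nat^m$, put
$$\D_h(x):=\Big\{x_j+\sum_{j<j'\le m}\lambda_{j'}x_{j'}\;:\; j\in[m],\
\lambda_{j'}\in\mathbb{Z},\ |\lambda_{j'}|\le h\Big\}.$$
Note that $x_1,\dots,x_m\in\D_h(x)$. The next result is the finite form of Deuber's theorem
on $(m,p,c)$-sets in the case $c=1$.

\begin{theorem}[Deuber~\cite{Deuber}]\label{thm:deuber}
For all $m,h,q\in\Nat$ there is an integer~$W$ such that for every $q$-colouring of~$[W]$
there is an $x\in\Nat^m$ for which $\D_h(x)$ is a monochromatic subset of~$[W]$.
\end{theorem}

We need a version in~$r$ dimensions, which follows by the usual product argument.

\begin{corollary}\label{cor:product}
For all $m,h,q,r\in\Nat$ there is an integer~$W$ such that for every $q$-colouring
of~$[W]^r$ there are $x^1,\dots,x^r\in\Nat^m$ for which
$\D_h(x^1)\times\dots\times\D_h(x^r)$ is a monochromatic subset of~$[W]^r$.
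\end{corollary}

\begin{proof}
We use induction on~$r$, the case $r=1$ being Theorem~\ref{thm:deuber}. Let~$W'$ work for
$r-1$, and let $W\ge W'$ be large enough for Theorem~\ref{thm:deuber} with
$q^{(W')^{r-1}}$ colours. Given $\psi:[W]^r\to[q]$, colour each $z\in[W]$ by the
restriction of $\psi(\cdot,z)$ to $[W']^{r-1}$. Choose~$x^r$ so that all the elements of
$\D_h(x^r)\subseteq[W]$ give the same restriction, and apply the induction hypothesis to
this restriction.
\end{proof}

The following rounding theorem is usually stated for numbers in $[0,1]$. The form below
follows by passing to fractional parts.

\begin{theorem}[Beck and Fiala~\cite{BF}]\label{thm:BF}
Let $\F$ be a family of subsets of a finite set~$X$ such that each element of~$X$ lies in at
most~$\Delta$ members of~$\F$. Then for all reals $(\alpha_x)_{x\in X}$ there are integers
$n_x\in\{\lfloor\alpha_x\rfloor,\lfloor\alpha_x\rfloor+1\}$ such that
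$|\sum_{x\in F}(n_x-\alpha_x)|\le\Delta$ for every $F\in\F$.
\end{theorem}

\subsection{Partite embeddings and Ramsey numbers of cliques}
The next result is Theorem~3 of~\cite{CFS}. The property that~$X_a$ is mapped into~$V_a$ is
not part of the statement there, but the proof explicitly constructs an embedding with this
property.

\begin{theorem}[Conlon, Fox and Sudakov~\cite{CFS}]\label{thm:CFS}
Let $\ell\ge3$. Let $\F$ be an $\ell$-partite $\ell$-uniform hypergraph with vertex classes
$X_1,\dots,X_\ell$, at most~$n$ vertices and maximum degree at most~$\Delta$. Let $\G$ be an
$\ell$-partite $\ell$-uniform hypergraph with vertex classes $V_1,\dots,V_\ell$ of size~$M$
and at least $\eta M^\ell$ hyperedges. If $M\ge(2/\eta)^{(2\ell\Delta)^{\ell-1}}n$, then
there is an embedding of~$\F$ into~$\G$ which maps~$X_a$ into~$V_a$ for each $a\in[\ell]$.
\end{theorem}

Finally, we need the Erd\H{o}s--Rado bound in a form that is explicit in all the parameters.

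\begin{fact}\label{fact:ER}
For all integers $Q\ge 2$ and $n\ge u\ge2$ we have
$R_Q(K_n^{(u)})\le t_u\big((Qn+1)^{2uQ}\big)$.
\end{fact}

\begin{proof}
Put $f_j:=R_Q(K_n^{(j)})+1$. Then $2\le f_1\le Qn+1$, and the recursion of Erd\H{o}s and
Rado~\cite{ER} gives $f_j-1\le Q^{f_{j-1}^{\,j}}$ for $2\le j\le u$. Let $E:=2uQ$. Since
$E\ge 8$ and $u\le E/4$, we have $E^2\le 2^{E-u}$. Thus
$$\log_2\big(f_j^E\big)\le 2E f_{j-1}^{\,u}\log_2Q\le E^2f_{j-1}^{\,u}\le f_{j-1}^E.$$
By induction, $f_u^E\le t_u(f_1^E)$.
\end{proof}

\section{Proof of the partition lemma (Lemma~\ref{lem:partition})}\label{sec:partition}

Put $m:=5\Delta^2+1$ and $h:=\Delta+2w$. Let~$W$ be given by Corollary~\ref{cor:product} for
$m,h,q,r$, and put
$$A:=4\cdot W!\qquad\text{and}\qquad L:=6A(r+1).$$
Let $b,k,u$ and~$\Hy$ be as in the lemma. Write $\sigma:=b^{r+1}$ and
$\Prof:=\Prof(k,b,r,u)$, and fix a map $\varphi:\Prof\to[q]$. Isolated vertices can be made
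into blocks of level~$0$, so we may assume that there are none.

Call a twin class \emph{large} if it has at least~$\sigma$ vertices and \emph{small}
otherwise. Each twin class lies in at most~$\Delta$ hyperedges. The small classes cover at
most $w\sigma\le k/2$ vertices of any hyperedge, so the large ones cover at least~$k/2$.

\medskip\noindent\textbf{Step 1: Marking some of the large classes.}
Apply Theorem~\ref{thm:BF} to the set of large classes, with one member of~$\F$ for each
hyperedge, and with $\alpha_C:=4\Delta|C|/k$. The sum of the~$\alpha_C$ over the large
classes in a hyperedge lies between $2\Delta$ and~$4\Delta$. So we obtain integers $n_C\ge0$
whose sum over the large classes in any hyperedge lies between $\Delta$ and~$5\Delta$. Call
a large class~$C$ \emph{marked} if $n_C\ge1$. Then every hyperedge contains at least one and
at most~$5\Delta$ marked classes.

A marked class shares a hyperedge with fewer than $5\Delta^2=m-1$ other marked classes. So we
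can greedily give each marked class~$C$ a label $\gamma(C)\in[m-1]$ such that the marked
classes in any hyperedge have distinct labels.

\medskip\noindent\textbf{Step 2: Choosing the profiles.}
Since $Ak/\sigma\ge W!$, for each $i\in[r]$ we can choose a multiple~$a_i$ of~$W!$ with
\begin{equation}\label{eq:ai}
\frac{Ak}{\sigma}\le\frac{k}{b^i}-a_i\le\frac{2Ak}{\sigma}.
\end{equation}
Note that $a_i>0$, as $\sigma/b^i\ge b>2A$. Given $z\in[W]^r$, put $Y_0:=k$, $Y_{r+1}:=0$ and
$Y_i:=a_i-z_i$ for $i\in[r]$, and define
$$\pi(z):=(Y_0-bY_1,\ Y_1-bY_2,\ \dots,\ Y_r-bY_{r+1}).$$
Give~$z$ the colour $\varphi(\pi(z))$ if $\pi(z)\in\Prof$, and colour~$1$ otherwise. By
Corollary~\ref{cor:product} there are vectors $x^i=(x^i_1,\dots,x^i_m)$, for $i\in[r]$, such
that
$$Z:=\D_h(x^1)\times\dots\times\D_h(x^r)$$
is a monochromatic subset of~$[W]^r$. It now suffices to find a $(b,r)$-partition in which
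every hyperedge contains at most~$u$ blocks and has profile $\pi(z)$ for some $z\in Z$.

Put $d_i:=x^i_m$. All the numbers $x^i_j$ lie in~$[W]$. In particular, $d_i$ divides~$a_i$.

\medskip\noindent\textbf{Step 3: Defining the blocks.}
Fix $i\in[r]$. For each twin class~$C$ put $\alpha_{i,C}:=a_i|C|/k$. Since~$\Hy$ is
$k$-uniform, every hyperedge~$e$ satisfies
\begin{equation}\label{eq:sumalpha}
\sum_{C\subseteq e}\alpha_{i,C}=a_i.
\end{equation}
We round the numbers $\alpha_{i,C}/d_i$ to integers~$n_{i,C}$. For the large classes we use
Theorem~\ref{thm:BF}. So $|\alpha_{i,C}/d_i-n_{i,C}|\le1$ for each large class~$C$, and
\begin{equation}\label{eq:large}
\Big|\sum_{C\subseteq e,\ C\text{ large}}\big(\alpha_{i,C}/d_i-n_{i,C}\big)\Big|\le\Delta
\end{equation}
for each hyperedge~$e$. For a small class~$C$ we put
$n_{i,C}:=\max\{0,\lfloor\alpha_{i,C}/d_i\rfloor-1\}$. Then
\begin{equation}\label{eq:small}
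0\le\alpha_{i,C}/d_i-n_{i,C}\le2,\qquad\text{and}\qquad
\alpha_{i,C}/d_i-n_{i,C}\ge1\ \text{ if }n_{i,C}>0.
\end{equation}
Now define
$$y_{i,C}:=\begin{cases} d_in_{i,C}-x^i_{\gamma(C)}&\text{if $C$ is marked,}\\
d_in_{i,C}&\text{otherwise.}\end{cases}$$
In all cases $|y_{i,C}-\alpha_{i,C}|\le2W$. We also put $y_{0,C}:=|C|$ and $y_{r+1,C}:=0$.
Our aim is that exactly $b^iy_{i,C}$ vertices of~$C$ lie in blocks of level at least~$i$. The
following claim shows that this is possible, and that not too many blocks are needed. Write
$\rho_C:=\max\{1,|C|/\sigma\}$.

\medskip\noindent\textbf{Claim.} \emph{For every twin class $C$ and all $0\le i\le r$ we have}
$$0\le y_{i,C}-by_{i+1,C}\le 3Ab\rho_C.$$

\begin{proof}[Proof of Claim]
For $0\le i\le r+1$ put $\delta_i:=|C|-b^iy_{i,C}$. Thus $\delta_0=0$, $\delta_{r+1}=|C|$ and
\begin{equation}\label{eq:diff}
y_{i,C}-by_{i+1,C}=(\delta_{i+1}-\delta_i)/b^i.
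\end{equation}
For $i\in[r]$, multiplying~(\ref{eq:ai}) by $b^i|C|/k$ gives
\begin{equation}\label{eq:slack}
Ab^i|C|/\sigma\le |C|-b^i\alpha_{i,C}\le 2Ab^i|C|/\sigma.
\end{equation}
Together with $|y_{i,C}-\alpha_{i,C}|\le 2W\le A/2$ this shows that
\begin{equation}\label{eq:upper}
\delta_i\le 3Ab^i\rho_C.
\end{equation}
Since $\sigma=b^{r+1}$, inequality~(\ref{eq:upper}) holds for $i=0$ and $i=r+1$ too.

We first prove the lower bound in the claim. Suppose that~$C$ is large, so that
$\rho_C=|C|/\sigma$. If $i<r$, then~(\ref{eq:slack}) gives
$\delta_{i+1}\ge(A\rho_C-A/2)b^{i+1}\ge b^{i+1}\rho_C$. If $i=r$, then
$\delta_{i+1}=|C|=b^{i+1}\rho_C$. As $b\ge3A$, in both cases~(\ref{eq:upper}) implies that
$\delta_{i+1}\ge\delta_i$, which is what we need by~(\ref{eq:diff}).

Now suppose that~$C$ is small. Then $\rho_C=1$, and $y_{i,C}\ge0$ since~$C$ is not marked. So
we may assume that $y_{i+1,C}>0$, and in particular that $i<r$. By~(\ref{eq:small}) we have
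$y_{i+1,C}\le\alpha_{i+1,C}-1$. Thus~(\ref{eq:slack}) and~(\ref{eq:upper}) give
$\delta_{i+1}\ge b^{i+1}\ge 3Ab^i\ge\delta_i$. This completes the proof of the lower bound.

The lower bound shows that $0=\delta_0\le\delta_1\le\dots\le\delta_{r+1}$. So the right-hand
side of~(\ref{eq:diff}) is at most $\delta_{i+1}/b^i$, and the upper bound follows
from~(\ref{eq:upper}).
\end{proof}

We have $\sum_{i=0}^rb^i(y_{i,C}-by_{i+1,C})=|C|$. So by the claim we can partition each twin
class~$C$ into blocks such that exactly $y_{i,C}-by_{i+1,C}$ of them have level~$i$, for each
$0\le i\le r$. This defines a $(b,r)$-partition of~$\Hy$.

\medskip\noindent\textbf{Step 4: Checking the profiles.}
Let~$e$ be a hyperedge. Then $\sum_{C\subseteq e}\rho_C\le k/\sigma+w\le2k/\sigma$. By the
claim, the number of blocks in~$e$ is therefore at most
$$(r+1)\cdot3Ab\cdot 2k/\sigma=Lk/b^r\le u.$$
For $i\in[r]$ put $z_i:=a_i-\sum_{C\subseteq e}y_{i,C}$. By the definition of the~$y_{i,C}$,
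\begin{equation}\label{eq:zi}
z_i=\sum_{C\subseteq e,\ C\text{ marked}}x^i_{\gamma(C)}+\lambda_i x^i_m,
\qquad\text{where}\qquad \lambda_i:=\frac{a_i}{d_i}-\sum_{C\subseteq e}n_{i,C}.
\end{equation}
The number~$\lambda_i$ is an integer, since $d_i$ divides~$a_i$. By~(\ref{eq:sumalpha}) it
equals $\sum_{C\subseteq e}(\alpha_{i,C}/d_i-n_{i,C})$. So~(\ref{eq:large})
and~(\ref{eq:small}) give $|\lambda_i|\le\Delta+2w=h$.

The first sum in~(\ref{eq:zi}) is non-empty, and the labels occurring in it are distinct
elements of~$[m-1]$. Let~$j$ be the smallest of them. Then~(\ref{eq:zi}) expresses~$z_i$
as~$x^i_j$ plus an integer combination of $x^i_{j+1},\dots,x^i_m$ whose coefficients have
absolute value at most~$h$. So $z_i\in\D_h(x^i)$ for every $i\in[r]$, that is,
$z:=(z_1,\dots,z_r)\in Z$.

Finally, the sum $\sum_{C\subseteq e}y_{i,C}$ equals~$k$ for $i=0$, equals $a_i-z_i$ for
$i\in[r]$ and equals~$0$ for $i=r+1$. Hence the profile of~$e$ is~$\pi(z)$, as required. This
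proves Lemma~\ref{lem:partition}. \qed

\section{Proof of the embedding lemma (Lemma~\ref{lem:embed})}\label{sec:embed}

We use the reduction of a Ramsey problem to a partite density problem that is due to
Kostochka and R\"odl~\cite{KR} and was also used in~\cite{CFS}. The differences are that we
apply it to blocks rather than vertices, and that the hypergraph to be embedded is chosen
only after the dense partite hypergraph has been found.

We may assume that $e(\Hy)\ge1$. Then $\Prof:=\Prof(k,b,r,u)$ is non-empty. Put
\begin{gather*}
s:=\Delta u,\qquad \ell:=(r+1)s,\qquad Q:=q^{|\Prof|},\qquad
R:=R_Q\big(K_{\ell+u}^{(u)}\big),\\
\eta:=\frac{1}{Q(\ell R)^\ell},\qquad K:=(2/\eta)^{(2\ell\Delta)^{\ell-1}},\qquad
M:=K\ell\, e(\Hy),\qquad N:=2K\ell\Delta|\Hy|.
\end{gather*}
We will show that $R_q(\Hy)\le N$. To see that this suffices, let the implicit constants
depend on $\Delta,q,r$ only. We have $\ell=O(u)$ and $|\Prof|\le(u+1)^{r+1}$, so
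$(Q(\ell+u)+1)^{2uQ}\le T(O(u))$. Fact~\ref{fact:ER} now gives $R\le T(O(u))$, and hence
$2K\ell\Delta\le T(O(u))$.

Consider any $q$-colouring of~$K_N^{(k)}$. Since $k\,e(\Hy)\le\Delta|\Hy|$, we have
$N\ge2kM\ge M\sum_{i=0}^rb^i$. So we can choose pairwise disjoint vertex sets $B(x,i)$ with
$|B(x,i)|=b^i$, for all $x\in[M]$ and $0\le i\le r$.

We call the elements of~$[\ell]$ \emph{positions}, and we let
$\lev(a):=\lceil a/s\rceil-1$ be the \emph{level} of position~$a$. So there are~$s$ positions
of each level $0,\dots,r$. The \emph{profile} of a set $J\subseteq[\ell]$ records how many
positions of each level it contains. Given $\varphi:\Prof\to[q]$, we say that a tuple
$x_1<\dots<x_\ell$ of elements of~$[M]$ is \emph{$\varphi$-homogeneous} if for every
$J\subseteq[\ell]$ whose profile~$p$ lies in~$\Prof$, the $k$-set
$\bigcup_{a\in J}B(x_a,\lev(a))$ has colour~$\varphi(p)$.

\medskip\noindent\textbf{Claim.} \emph{Every $R$-subset of $[M]$ contains a tuple which is
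$\varphi$-homogeneous for some~$\varphi$.}

\begin{proof}[Proof of Claim]
For each $u$-set $X=\{x_1<\dots<x_u\}\subseteq[M]$ we define a map $\varphi_X:\Prof\to[q]$.
Given $p\in\Prof$, let $i_1\le\dots\le i_j$ be the sequence in which each~$i$ occurs~$p_i$
times. Then $j\le u$, and we let $\varphi_X(p)$ be the colour of
$B(x_1,i_1)\cup\dots\cup B(x_j,i_j)$.

There are~$Q$ possibilities for~$\varphi_X$. So every $R$-set contains elements
$x_1<\dots<x_{\ell+u}$ such that all the $u$-sets~$X$ formed from them have the same map
$\varphi_X=\varphi$. Let $J\subseteq[\ell]$ have profile $p\in\Prof$. Extend $\{x_a:a\in J\}$
to a $u$-set~$X$ by adding some of $x_{\ell+1},\dots,x_{\ell+u}$. Since $\lev$ is
non-decreasing, the colour of $\bigcup_{a\in J}B(x_a,\lev(a))$ is $\varphi_X(p)=\varphi(p)$.
Thus $(x_1,\dots,x_\ell)$ is $\varphi$-homogeneous.
\end{proof}

Note that $M\ge R$. By the claim and double counting, at least
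$\binom{M}{\ell}/\binom{R}{\ell}\ge(M/R)^\ell$ tuples are homogeneous. Fix a map~$\varphi$ for
which at least a $1/Q$-fraction of them are $\varphi$-homogeneous. By considering a random map
$g:[M]\to[\ell]$, we find a~$g$ such that at least $\eta M^\ell$ of the $\varphi$-homogeneous
tuples satisfy $g(x_a)=a$ for all $a\in[\ell]$. Let~$\G$ be the $\ell$-partite $\ell$-uniform
hypergraph whose vertex classes $V_1,\dots,V_\ell$ are copies of~$[M]$ and whose hyperedges are
these tuples.

Since~$\Hy$ is flexible, it has a $(b,r)$-partition in which the profiles of all the hyperedges
lie in~$\Prof$ and have the same colour under~$\varphi$, say red. We disregard the blocks
which consist of isolated vertices. Each block shares a hyperedge with at most
$\Delta(u-1)<s$ other blocks. So we can greedily assign to each block a position of the same
level such that the blocks in any hyperedge receive distinct positions.

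We now define an $\ell$-partite $\ell$-uniform hypergraph~$\F$ with vertex classes
$X_1,\dots,X_\ell$. Each block with position~$a$ is a vertex in~$X_a$. Each hyperedge~$e$
of~$\Hy$ gives a hyperedge of~$\F$, which consists of the blocks in~$e$ together with one new
vertex in~$X_a$ for every position~$a$ not used by these blocks. Then~$\F$ has maximum degree at
most~$\Delta$, it has no isolated vertices, and $|\F|\le\ell\,e(\Hy)$. So Theorem~\ref{thm:CFS}
gives an embedding~$f$ of~$\F$ into~$\G$ with $f(X_a)\subseteq V_a$ for all~$a$.

We regard~$f$ as a map into~$[M]$. It is injective on each~$X_a$. Moreover, every $v\in X_a$
lies in a hyperedge of~$\F$ and so satisfies $g(f(v))=a$. Hence~$f$ is injective. For each
block~$v$, choose a bijection from~$v$ to $B(f(v),i)$, where~$i$ is the level of~$v$. These
bijections form an injective map from the non-isolated vertices of~$\Hy$ to the vertices
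of~$K_N^{(k)}$. As $N\ge|\Hy|$, we can extend it injectively to the isolated vertices.

Let~$e$ be a hyperedge of~$\Hy$ and let~$J$ be the set of positions of its blocks. Then~$J$
and~$e$ have the same profile~$p$. The image of~$e$ is $\bigcup_{a\in J}B(x_a,\lev(a))$ for some
hyperedge $(x_1,\dots,x_\ell)$ of~$\G$. This tuple is $\varphi$-homogeneous, so the image of~$e$
has colour~$\varphi(p)$, which is red. We have found a red copy of~$\Hy$, and
Lemma~\ref{lem:embed} follows. \qed

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:twins}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:twins}]
All implicit constants in this proof depend only on $\Delta,w,q$ and~$\eps$. Put
$r:=\lceil1/\eps\rceil$, let~$L$ be given by Lemma~\ref{lem:partition}, and put
$$b:=\big\lfloor(\sigma/2w)^{1/(r+1)}\big\rfloor.$$

Suppose first that $b\ge L$. We have $2wb^{r+1}\le\sigma\le k$. In particular, each hyperedge
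contains at most~$w$ twin classes of size less than~$b^{r+1}$. So Lemma~\ref{lem:partition}
shows that~$\Hy$ is $(b,r,u,q)$-flexible, where $u=\lceil Lk/b^r\rceil\ge3$. Since
$r/(r+1)\ge1-\eps$,
$$b^r\ge 2^{-r}(\sigma/2w)^{r/(r+1)}\ge\frac{\sigma^{1-\eps}}{2^{r+1}w}.$$
Thus $u=O(k/\sigma^{1-\eps})$, and the result follows from Lemma~\ref{lem:embed}.

Now suppose that $b<L$. Then $\sigma<2wL^{r+1}=O(1)$. The partition into single vertices gives
all the hyperedges the same profile, so~$\Hy$ is $(2,0,k+1,q)$-flexible. Since
$k+1=O(k/\sigma^{1-\eps})$, the result again follows from Lemma~\ref{lem:embed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The maximum degree of~$\Hy$ is at most $D+1$. The twin class of a vertex in a hyperedge~$e$ is
determined by which of the at most~$D$ other hyperedges meeting~$e$ contain this vertex. So~$e$
contains at most~$2^D$ twin classes. Now apply Theorem~\ref{thm:twins} with $\Delta:=D+1$,
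$w:=2^D$ and $\sigma:=k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDHLW} H.~Bai, L.~Du, X.~Hu, R.~Liu and G.~Wang, New tower-type lower bounds for
hypergraph Ramsey numbers, arXiv:2606.24198.

\bibitem{BF} J.~Beck and T.~Fiala, ``Integer-making'' theorems,
\emph{Discrete Appl. Math.} \textbf{3} (1981), 1--8.

\bibitem{BHS} D.~Brada\v{c}, Z.~Hunter and B.~Sudakov, Lower bounds for Ramsey numbers of
bounded degree hypergraphs, arXiv:2502.20863.

\bibitem{CRST} V.~Chv\'atal, V.~R\"odl, E.~Szemer\'edi and W.T.~Trotter, The Ramsey number of a
graph with bounded maximum degree, \emph{J. Combin. Theory Ser. B} \textbf{34} (1983), 239--243.

\bibitem{CFS} D.~Conlon, J.~Fox and B.~Sudakov, Ramsey numbers of sparse hypergraphs,
\emph{Random Structures Algorithms} \textbf{35} (2009), 1--14; arXiv:0710.0027.

\bibitem{CFKO3} O.~Cooley, N.~Fountoulakis, D.~K\"uhn and D.~Osthus, 3-uniform hypergraphs of
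bounded degree have linear Ramsey numbers, \emph{J. Combin. Theory Ser. B} \textbf{98} (2008),
484--505.

\bibitem{CFKO} O.~Cooley, N.~Fountoulakis, D.~K\"uhn and D.~Osthus, Embeddings and Ramsey numbers
of sparse $k$-uniform hypergraphs, \emph{Combinatorica} \textbf{29} (2009), 263--297.

\bibitem{Deuber} W.~Deuber, Partitionen und lineare Gleichungssysteme,
\emph{Math. Z.} \textbf{133} (1973), 109--123.

\bibitem{DS} N.~Dragani\'c and B.~Sudakov, Ramsey numbers of sparse graphs: the power of many
cliques, arXiv:2612.02430.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado, Combinatorial theorems on classifications of subsets of a
given set, \emph{Proc. London Math. Soc.} (3) \textbf{2} (1952), 417--439.

\bibitem{FL} C.~Fan and Q.~Lin, Two-color Ramsey lower bounds for bounded degree hypergraphs,
arXiv:2603.24627.

\bibitem{FSSTZ} J.~Fox, M.~Sankar, M.~Simkin, J.~Tidor and Y.~Zhou, Ramsey and Tur\'an numbers of
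sparse hypergraphs, arXiv:2401.00359.

\bibitem{Ish} Y.~Ishigami, Linear Ramsey numbers for bounded-degree hypergraphs,
arXiv:math/0612601.

\bibitem{KR} A.V.~Kostochka and V.~R\"odl, On Ramsey numbers of uniform hypergraphs with given
maximum degree, \emph{J. Combin. Theory Ser. A} \textbf{113} (2006), 1555--1564.

\bibitem{NORS} B.~Nagle, S.~Olsen, V.~R\"odl and M.~Schacht, On the Ramsey number of sparse
3-graphs, \emph{Graphs Combin.} \textbf{24} (2008), 205--228.

\bibitem{PRW} P.~Pudl\'ak, V.~R\"odl and W.J.~Wesley, A lower bound on the Ramsey number
$R_k(k+1,k+1)$, preprint, 2024.

\end{thebibliography}

\end{document}
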